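\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dt}{.}
\DeclareMathOperator{\excl}{excl}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Binary completely reachable automata: a short proof]{Binary completely reachable automata:\\ a short proof of the Casas--Volkov criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automaton is completely reachable if its state set can be mapped onto each of its non-empty subsets by some input word. Casas and Volkov characterized the two-letter automata with this property in terms of invariant subgroups of a cyclic group. We give a short proof of their theorem, in which the invariant subgroup is read off directly from the largest unreachable subsets.
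\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A complete deterministic finite automaton is \emph{completely reachable} if its state set can be mapped onto each of its non-empty subsets by some input word. The notion is due to Bondar and Volkov~\cite{BV16}, who later characterized it by means of an iterated digraph construction~\cite{BV18}. For \emph{binary} automata, that is, those with two input letters, Casas and Volkov~\cite[Theorem~2]{CV22} found a much more explicit criterion, which can be tested in quasilinear time. Apart from one 2-state automaton, the question reduces to `standardized' automata, whose states are the residues modulo $n$ and in which one letter adds~1. Such an automaton is completely reachable exactly when the other letter maps no proper subgroup of $(\Z_n,+)$ into itself.

The difficult half of the criterion is sufficiency. The proof in~\cite{CV22} builds a chain of subgroups from words of growing defect. It uses Cayley digraphs when the chain reaches $\Z_n$ and two nested inductions when it does not. A second proof is implicit in Zhu's bound on the length of words reaching a given subset~\cite[Sect.~2]{Zhu24}. It uses a more tractable chain of subgroups, attaches to each subset two positions in the chain, and runs a descent on these positions for each increase in the size of the subset.

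Here we prove the criterion with no chain of subgroups, no digraphs, and no construction of reaching words. We take the largest unreachable subsets that omit~0 and observe that the states omitted by all of them form a proper invariant subgroup. The same argument covers automata with one letter of defect~1 and any transitive group of permutations, and so removes an extra hypothesis from a result of Casas~\cite{Casas24}.

The ideas of looking at unreachable subsets of maximum size and of intersecting their complements come from Ferens and Szyku\l{}a~\cite{FS23}. They showed that in any automaton such subsets have pairwise disjoint complements, and Zhu~\cite[Sect.~4]{Zhu24} used this to verify the complete reachability of a particular series of binary automata. Our argument does not need the disjointness. The reductions in Sect.~\ref{sec:prelim} and the necessity argument in Sect.~\ref{sec:necessary} are those of~\cite{BV16,CV22}; we include them with proofs so that nothing rests on an outside result. From group theory, the proof of the criterion needs only the notion of a coset and the fact that a non-empty subset of a finite group is a subgroup if it is closed under the group operation.

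\section{Preliminaries}
\label{sec:prelim}

We write a \emph{complete deterministic finite automaton} (DFA) as $\mA=\langle Q,\Sigma\rangle$, where $Q$ is a finite set of states and each letter of the finite alphabet $\Sigma$ acts as a transformation of $Q$. As in~\cite{CV22}, the number $n=|Q|$ is assumed to be at least~2. Words over $\Sigma$ act letter by letter from left to right, and $q\dt w$ is the state to which the word $w$ takes the state $q$. For $P\subseteq Q$, put
\[
P\dt w=\{q\dt w\mid q\in P\},\qquad Pw^{-1}=\{q\in Q\mid q\dt w\in P\}.
\]

The set $Q\dt w$ is the \emph{image} of $w$. A non-empty subset of $Q$ is \emph{reachable} if it is the image of a word, and \emph{unreachable} otherwise; neither term is applied to the empty set. Thus, $\mA$ is completely reachable if it has no unreachable subsets. The set $Q$ is the image of the empty word. Since $P=Q\dt u$ implies $P\dt w=Q\dt uw$,
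\begin{equation}
\label{eq:back}
\text{if $P\dt w$ is unreachable, then so is $P$.}
\end{equation}

The \emph{defect} of a letter $a$ is $n-|Q\dt a|$. A letter $a$ of defect~1 merges exactly one pair of distinct states, and its image omits exactly one state, denoted $\excl(a)$. The \emph{flip-flop} is the binary DFA with two states whose letters act as the two constant maps. It is clearly completely reachable.

\begin{lemma}
\label{lem:cyclic}
In a completely reachable binary DFA other than the flip-flop, one letter has defect~$1$ and the other permutes all the states in a single cycle.
\end{lemma}

\begin{proof}
For each $q\in Q$, choose a word $w_q$ with image $Q\setminus\{q\}$. This set lies in the image of the last letter of $w_q$. If neither letter is a permutation, each of the $n$ sets $Q\setminus\{q\}$ must therefore be the image of one of the two letters. Then $n=2$ and the DFA is the flip-flop.

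So one letter, say $b$, is a permutation. The other letter, $a$, occurs in each $w_q$ and is not a permutation, since $w_q$ is not. Writing $w_q=uab^k$ with $k\ge0$, we get $Q\setminus\{q\}\subseteq(Q\dt a)\dt b^k\ne Q$. Hence $a$ has defect~1 and $q=\excl(a)\dt b^k$. As $q$ is arbitrary, $b$ has a single cycle.
\end{proof}

Let $\Z_n=\{0,1,\dots,n-1\}$, with addition and subtraction modulo $n$. Following~\cite{CV22}, we call a DFA $\langle\Z_n,\{a,b\}\rangle$ \emph{standardized} if
\begin{itemize}
\item $\Z_n\dt a=\Z_n\setminus\{0\}$, and $0\dt a=r\dt a$ for some $r\ne0$;
\item $q\dt b=q+1$ for all $q\in\Z_n$.
\end{itemize}

Two DFAs on the same state set are \emph{syntactically equivalent} if their words induce the same set of transformations; they then have the same reachable subsets. Any binary DFA with a letter $a$ of defect~1 and a cyclic permutation $b$ is syntactically equivalent to a standardized one, once its states are suitably named. Indeed, give the name $i\in\Z_n$ to the state $\excl(a)\dt b^i$. If $a$ merges the states $k\ne\ell$, then $b^ka$ has image $\Z_n\setminus\{0\}$ and merges $0$ with $r=\ell-k$. Now take $b^ka$ as a letter in place of $a$. No transformation is lost, because $b^{n-k}(b^ka)$ acts as $a$ does.

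\section{A necessary condition}
\label{sec:necessary}

A set $H$ of states is \emph{$a$-invariant} if $H\dt a\subseteq H$. The next fact is \cite[Proposition~1]{CV22}.

\begin{proposition}
\label{prop:necessary}
Let $\langle\Z_n,\{a,b\}\rangle$ be a standardized DFA. If $H$ is a proper $a$-invariant subgroup of $(\Z_n,+)$, then the set $\Z_n\setminus H$ is unreachable.
\end{proposition}

\begin{proof}
Suppose not, and let $w$ be a shortest word whose image is the complement of a coset of $H$. This word is non-empty. If $w=ub$, the image of $u$ is a translate of the image of $w$, so it is also the complement of a coset. If $w=ua$, the image of $w$ omits~0 and hence equals $\Z_n\setminus H$. Then $\Z_n\dt u$ has at least $n-|H|$ elements, and none of them lies in $H$ because $H\dt a\subseteq H$. Thus, $\Z_n\dt u=\Z_n\setminus H$. In both cases, $u$ contradicts the minimality of $w$.
\end{proof}

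\section{Largest unreachable subsets of standardized DFAs}
\label{sec:largest}

We turn to the converse.

\begin{proposition}
\label{prop:sufficient}
If a standardized DFA $\langle\Z_n,\{a,b\}\rangle$ is not completely reachable, then $(\Z_n,+)$ has a proper $a$-invariant subgroup.
\end{proposition}

\begin{proof}
Let $m$ be the maximum size of an unreachable subset; then $0<m<n$. Let $\cM$ be the family of all unreachable $m$-element subsets that omit~0, and put
\[
H=\{h\in\Z_n\mid h\notin S\text{ for all }S\in\cM\}.
\]
Since $(S-q)\dt b^q=S$, it follows from \eqref{eq:back} that
\begin{equation}
\label{eq:shift}
\text{if $S$ is unreachable, $|S|=m$, and $q\notin S$, then $S-q\in\cM$.}
\end{equation}
In particular, $\cM$ is non-empty, and so $0\in H\ne\Z_n$.

\smallskip
\emph{The set $H$ is a subgroup.} Let $g,h\in H$ and $S\in\cM$. As $g\notin S$, we have $S-g\in\cM$ by \eqref{eq:shift}. Hence $h\notin S-g$, that is, $g+h\notin S$. Thus, $g+h\in H$.

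\smallskip
\emph{The set $H$ is $a$-invariant.} Let $h\in H$ and $S\in\cM$, and put $T=Sa^{-1}$. As $0\notin S$, we have $T\dt a=S$, so $T$ is unreachable by \eqref{eq:back}. The maximality of $m$ gives $|T|=m$, whence $a$ is injective on $T$. Since $0\dt a=r\dt a$, the preimage $T$ contains both or neither of the states $0$ and $r$, and by injectivity it contains neither. So $T\in\cM$. Hence $h\notin T$, that is, $h\dt a\notin S$. Thus, $h\dt a\in H$.
\end{proof}

We have now proved all parts of the Casas--Volkov criterion~\cite[Theorem~2]{CV22}.

\begin{theorem}
\label{thm:binary}
A binary DFA $\mA$ with $n\ge2$ states is completely reachable if and only if it is the flip-flop or satisfies the following two conditions:
\begin{enumerate}
\item[(i)] one letter of $\mA$ is a cyclic permutation of all the states and the other has defect~$1$;
\item[(ii)] in a standardized DFA $\langle\Z_n,\{a,b\}\rangle$ syntactically equivalent to $\mA$, the only $a$-invariant subgroup of $(\Z_n,+)$ is $\Z_n$ itself.
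\end{enumerate}
The choice of the standardized DFA in \textup{(ii)} is immaterial.
\end{theorem}

\begin{proof}
The flip-flop is completely reachable, and by Lemma~\ref{lem:cyclic} every other completely reachable binary DFA satisfies~(i). If (i) holds, then $\mA$ is syntactically equivalent to a standardized DFA, and every such DFA has the same reachable subsets as $\mA$. By Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}, that DFA is completely reachable if and only if it has no proper $a$-invariant subgroup.
\end{proof}

\begin{remark}
The argument also identifies the largest unreachable subsets. Every member of $\cM$ is contained in $\Z_n\setminus H$, which is unreachable by Proposition~\ref{prop:necessary}. Hence $\cM=\{\Z_n\setminus H\}$, and by \eqref{eq:back} and \eqref{eq:shift} the unreachable subsets of size $m$ are precisely the complements of the cosets of $H$. For standardized DFAs, the disjointness found in~\cite{FS23} thus comes out as a consequence.
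\end{remark}

\section{Almost-group automata}
\label{sec:almost}

Theorem~\ref{thm:binary} does not depend on this section, whose purpose is to show how little the above proof uses the cyclic group. Consider a DFA $\langle Q,\Sigma\rangle$ in which one letter $a$ has defect~1 and the remaining letters are permutations generating a transitive group $G$. As $G$ is finite, each of its elements is induced by a word. Put $e=\excl(a)$. After replacing $a$ by $ga$ for a suitable $g\in G$, as in Sect.~\ref{sec:prelim}, we may assume that $e\dt a=r\dt a$ for some $r\ne e$. The DFA is then called a \emph{standardized almost-group automaton}. A non-empty set $B\subseteq Q$ is a \emph{block} of $G$ if for each $g\in G$, the set $B\dt g$ is equal to $B$ or disjoint from it.

The problem of describing the completely reachable automata of this kind was raised in~\cite{CV22}. Casas~\cite{Casas24} proved the necessity of the condition below. He proved its sufficiency under the extra hypothesis that, for certain block systems, the subgroup fixing every block setwise is transitive on each block.

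\begin{theorem}
\label{thm:almost}
A standardized almost-group automaton is completely reachable if and only if $G$ has no $a$-invariant block $B$ with $e\in B\ne Q$.
\end{theorem}

\begin{proof}
Let $B$ be such a block. The sets $B\dt g$, $g\in G$, are permuted by every letter other than $a$, and $B$ is the only one of them that contains $e$. With these sets in place of the cosets and $e$ in place of 0, the proof of Proposition~\ref{prop:necessary} shows that $Q\setminus B$ is unreachable.

Conversely, suppose that an unreachable subset exists. Define $m$, $\cM$, and $H$ as in the proof of Proposition~\ref{prop:sufficient}, with $Q$ and $e$ in place of $\Z_n$ and~0. By \eqref{eq:back}, if $S$ is an unreachable $m$-element subset and $g\in G$ satisfies $e\dt g\notin S$, then $Sg^{-1}\in\cM$. As $G$ is transitive, $\cM$ is non-empty, and so $e\in H\ne Q$. The proof that $H$ is $a$-invariant is unchanged.

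It remains to check that $H$ is a block. If $g\in G$ and $e\dt g\in H$, then $Sg^{-1}\in\cM$ for every $S\in\cM$. Hence $H\dt g\subseteq H$, that is, $H\dt g=H$. Now let $g\in G$ be such that $h\dt g\in H$ for some $h\in H$, and choose $f\in G$ with $e\dt f=h$. Both $f$ and $fg$ take $e$ into $H$, so $H\dt f=H=H\dt fg$. Therefore $H\dt g=H$.
\end{proof}

\section{Conclusion}

The difficult half of the Casas--Volkov criterion comes down to two closure properties of one family of sets. The largest unreachable subsets that omit~0 are closed under taking preimages by the letter $a$, and under subtracting any state that they all omit. The first property makes the set of these states $a$-invariant, and the second makes it a subgroup.

Our proof does not estimate the length of the words that reach a given subset. Zhu's longer argument~\cite{Zhu24} gives the bound $n(n-k)+n-1$ for $k$-element subsets of completely reachable standardized DFAs. It would be interesting to know whether a quantitative version of Proposition~\ref{prop:sufficient} yields, for these automata, the bound $n(n-k)$ conjectured by Don~\cite{Don16}.

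\end{document}
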